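# Ordering of instabilities in a compressible hyperelastic cylindrical channel under internal pressure and external constraints

Claude

*Autonomous unpublished manuscript*

## Abstract

Soft pressurised channels can lose their cylindrical shape through axial, circumferential or mixed undulations. Mehta et al. (2021) compared the first two numerically for a compressible neo-Hookean cylinder and found that the axial mode came first in the cases computed. Here the three-dimensional incremental problem is treated analytically, for every radius ratio $B/A$ and every compressibility. Purely circumferential bifurcation is shown never to occur under fluid pressure. For a constrained outer surface we prove a Squire-type theorem: every mode with circumferential wavenumber $n\ge2$, whatever its axial wavenumber, is strictly preceded by an axisymmetric one. The constrained cylinder never bifurcates if $B/A\le\mathrm e$. A sufficiently thick one loses stability and later regains it, and both transitions are located up to absolute constants. For thick, nearly incompressible channels, the first of all three-dimensional modes is proved to be axisymmetric. For a free outer surface an axisymmetric bifurcation always exists, but long flexural waves precede it.

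## 1 Introduction

Channels in gels, elastomers and tissues sustain pressures comparable to their shear modulus. The resulting instabilities limit the working range of microfluidic devices and can be used to form patterns. In both settings one needs to know which mode appears first.

Haughton and Ogden (1979) studied prismatic, axisymmetric and asymmetric modes of incompressible thick tubes, mostly numerically, and associated the prismatic ones with external pressure. Zhu et al. (2008) extended the computations for external pressure, and Fu et al. (2016) analysed localised bulging. Cheewaruangroj et al. (2019) computed a peristaltic instability of a channel in an infinite incompressible solid at the dilation $4.824$. Their linear analysis is restricted to axisymmetric modes. Sivaloganathan and Spector (2010) proved symmetry of energy minimisers on annuli under displacement and mixed conditions, and Bevan et al. (2023) studied positivity of a Dirichlet integral plus a weighted Jacobian. Our plane-strain result is close in spirit to these two works, which do not address axial waves.

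Mehta et al. (2021) introduced the compressible problem considered here, with a constrained or a free outer surface. They computed critical pressures for purely axial and purely circumferential modes at selected parameters. Modes varying in both directions were not examined. We know of no earlier proof of an ordering among the three-dimensional modes.

In this work we obtain such an ordering from the second variation of the energy. The main step turns a mixed mode into an axisymmetric one with the same volume change. It adapts the transformation of Squire (1933) for parallel flows. That transformation is not exact on a cylinder, and we show that the remainder has a favourable sign. The other tool is the classical addition of null Lagrangians.

### 1.1 Organisation of this manuscript

Section 2 describes the inflated state. Section 3 gives the second variation and excludes circumferential bifurcation. Section 4 contains the main results, and Section 5 lists what remains open. Longer calculations are in the appendices.

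### 1.2 Notation used in this manuscript

Stresses are measured in units of the shear modulus $\mu$. A dot denotes $d/dt$, where $t=\log(R/A)$. An integral without limits is taken with respect to $t$ across the wall, and $\|\cdot\|$ is the corresponding $L^2$ norm. Subscripts $A$ and $B$ denote values on the two surfaces.

## 2 Kinematics and principal solution

An infinitely long cylinder $A\le R\le B$ deforms by $r=r(R)$, $\theta=\Theta$, $z=Z$, with $a=r(A)$. The energy density of Mehta et al. is

$$
\tfrac12(|\mathbf F|^2-3)+h(J),\qquad h(J)=-\log J+\alpha^{-1}(\log J)^2,
$$

where $J=\det\mathbf F$ and $\alpha>0$ measures compressibility. Put

$$
\lambda=\frac rR,\quad \ell=\frac{dr}{dR},\quad s=\frac\ell\lambda=\frac{\dot r}r,\quad q=h'(J),\quad M=J^2h''(J)=1+\frac2\alpha(1-\log J).
$$

### 2.1 Equilibrium and boundary conditions

The Piola stress is $\mathbf F+q\operatorname{cof}\mathbf F$, and the radial Cauchy stress is $s+q$. Equilibrium reads

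$$
\dot s+\dot q=1-s^2,\qquad\text{equivalently}\qquad \ddot r=r-r\dot q. \tag{2.1}
$$

A fluid pressure $P$ imposes $(s+q)_A=-P$. The outer surface is either constrained, $r_B=B$, or free, $(s+q)_B=0$. With $J=\ell\lambda$, equation (2.1) gives

$$
\dot\lambda=\ell-\lambda,\qquad \dot J=\frac{\ell^2(\lambda-\ell)^2}{M+\ell^2},\qquad \dot q=\frac{M(1-s)^2}{M+\ell^2}. \tag{2.2}
$$

The principal solution is found by integrating inwards from $R=B$, with $J_B$ as parameter:

- Constrained: $\lambda_B=1$ and $0<J_B\le1$.
- Free: $\ell_B^2=1-(2/\alpha)\log J_B$ and $1\le J_B<\mathrm e^{\alpha/2}$.

The value $J_B=1$ is the undeformed state. Otherwise $s_B<1$, and $s<1$ throughout because states with $s=1$ are stationary points of (2.2). Going inwards $J$ decreases, so $M>0$. The bound $\dot q\le1$ keeps $J$ away from zero, and $\lambda\le\lambda_BB/R$. The solution therefore reaches $R=A$, and

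$$
P=-(s+q)_B+\int(1-s^2)>0. \tag{2.3}
$$

### 2.2 Bounds on the principal solution

By (2.2), $J$ and $\ell$ increase with $R$ and $\lambda$ decreases, so $\ell\le1\le\lambda$. Also $\dot s\ge2s(1-s)$, which makes $(1-s)r^2$ non-increasing. Hence

$$
0\le\dot q\le(1-s)^2\le a^2/r^2. \tag{2.4}
$$

In the constrained case $J\le J_B\le1$, and so

$$
\ell\le\lambda^{-1},\qquad s\le\lambda^{-2},\qquad M\ge1+2/\alpha,\qquad a^2\ge(1-J_B)B^2. \tag{2.5}
$$

Next integrate $-(1/J)^{\cdot}=\dot q/M$, using $\dot q\le\dot s/(2s)$ and $\log(1/s_A)\le2\log\lambda_A+J_A^{-1}-1$. For the constrained cylinder this yields

$$
J_A^{-1}-1\le2(J_B^{-1}-1)+\frac{2\alpha}{\alpha+2}\log\lambda_A. \tag{2.6}
$$

## 3 Incremental equations

Consider the displacement

$$
\mathbf u=f(R)\cos\Phi\,\mathbf e_r+g(R)\sin\Phi\,\mathbf e_\theta+w(R)\sin\Phi\,\mathbf e_z,\qquad\Phi=n\Theta+kZ,
$$

with integer $n\ge0$ and $k\ge0$. For $n=k=0$ the trigonometric factors are omitted. Every axially periodic perturbation is a sum of such modes, their phase shifts and their mirror images, and these decouple in the second variation. The amplitudes lie in $H^1$, and they vanish at $R=B$ in the constrained case. Define

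$$
y=f+ng,\qquad v=kRw,\qquad \tau=ng+krw,
$$

$$
d=\frac{\dot f}\ell+\frac y\lambda+v=\frac{\dot f+sf+s\tau}\ell,
$$

and, using (2.1),

$$
\langle\phi\rangle=\int\dot q\,\phi-(s\phi)_A+(s\phi)_B=\int\big[s\dot\phi+(1-s^2)\phi\big]. \tag{3.1}
$$

Up to a positive factor, the second variation of the total energy is (Appendix A)

$$
\begin{aligned}Q_{n,k}=\int\Big\{&(\dot f-sf)^2+(\dot g-sg)^2+\dot w^2+(n^2+k^2R^2)(f^2+g^2+w^2)\\&+4nfg+Md^2\Big\}-2\langle f\tau\rangle.\end{aligned} \tag{3.2}
$$

An equivalent form is

$$
\begin{aligned}
Q_{n,k}=\int\Big\{&(\dot f-sy)^2+(\dot g-sg-nsf)^2+(1-s^2)\big[y^2+(n^2-1)f^2\big]+Md^2\\
&+\dot w^2+n^2w^2+v^2+k^2R^2(f^2+g^2)-2\ell kR\,(fw)^{\cdot}-2\lambda fv\Big\}.
\end{aligned} \tag{3.3}
$$

The Euler–Lagrange equations and natural boundary conditions of $Q_{n,k}$ are the incremental equilibrium problem.

A mode is *stable* if $Q_{n,k}$ is positive definite, and *unstable* if $Q_{n,k}$ takes a negative value. For $k>0$ the lowest eigenvalue of this regular Sturm–Liouville form is positive at $P=0$ and continuous along the principal solution. Its first zero is the critical pressure $P_{n,k}$, at which the incremental problem has a non-trivial solution. We set $P_{n,k}=\infty$ if there is no zero, and $P_{\rm ax}=\inf_{k>0}P_{0,k}$.

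### 3.1 Perturbation along the circumferential direction

**Theorem 1.** *For either boundary condition and all $\alpha$, $B/A$, $P>0$ and $n$, we have $Q_{n,0}\ge0$, with equality only for infinitesimal rigid motions. There is no circumferential bifurcation.*

*Proof.* For $k=0$, (3.3) is a sum of non-negative terms; when $n=0$ the square bracket vanishes because $y=f$. Suppose $Q_{n,0}=0$.

- If $n\ge2$, then $f=y=w=0$.
- If $n=1$, then $\dot f=y=w=0$, which is a translation.
- If $n=0$, then $\dot f=sf$ and $d=0$ force $f=0$. What remains is $g\propto r$ and constant $w$, a rotation and a translation. ∎

Differentiating the equilibrium equation with respect to $J_B$ gives $Q_{0,0}[\delta r]=a\,\delta P\,\delta a$. The left side is positive. Thus $P$ and $a$ increase strictly together along the principal solution, and either can serve as the loading parameter.

### 3.2 Perturbation along the axial direction

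Take $n=0$, $g=0$, $f=G/r$ and $w=T/k$, where $\dot G=-JR^2T$. Then $d=0$, and (3.2) becomes

$$
Q_{0,k}=\int\Big\{\Big(\ell RT+\frac{2sG}r\Big)^2+\frac{\dot T^2}{k^2}+\frac{k^2G^2}{\lambda^2}+R^2T^2\Big\}-2\langle GT\rangle. \tag{3.4}
$$

These fields will be used to prove instability. For lower bounds, note that $f_B=0$ implies

$$
\int(\dot f-sf)^2=\int\big[\dot f^2+(1-\dot q)f^2\big]+(sf^2)_A. \tag{3.5}
$$

### 3.3 Perturbation along both directions

Let the cylinder be constrained and $k>0$. If $\Xi(R)$ vanishes at $R=A$, we may add $2k\int(R\Xi fw)^{\cdot}=0$ to (3.3). Its last two terms then become

$$
2\gamma(\dot fv+kRf\dot w)+2(\Xi+\dot\Xi-\lambda)fv,\qquad\gamma=\Xi-\ell. \tag{3.6}
$$

For $n\ge1$ choose

$$
\Xi=\frac1R\int_A^R(\lambda-1)\,dR\ge0, \tag{3.7}
$$

so that the last term of (3.6) is $-2fv$. Put $\zeta=sy+\ell v$. For any $\beta$, the integrand is at least $\mathcal U+\mathcal V$, where

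$$
\mathcal U=\dot f^2-2\dot f\zeta+M\ell^{-2}(\dot f+\zeta)^2+y^2+v^2-2\beta yv+2\Xi\dot fv,
$$

$$
\mathcal V=k^2R^2(f^2+g^2)+\dot w^2+n^2w^2+2\gamma kRf\dot w+2\beta ngv-2(1-\beta)fv.
$$

Call a pair $(\Xi,\beta)$ *admissible* at a given radius if $\mathcal U$ is positive definite in $(\dot f,y,v)$ and $\mathcal V\ge0$. Completing squares in $\dot w$ and $g$ shows that $\mathcal V\ge0$ for all $n\ge1$ when

$$
0\le\beta\le1,\qquad(1-\gamma^2)(1+\beta)\ge1-\beta. \tag{3.8}
$$

Since $M\ge1\ge\ell^2$, we also have

$$
\mathcal U\ge2\dot f^2+\zeta^2+y^2+v^2-2\beta yv+2\Xi\dot fv. \tag{3.9}
$$

**Lemma.** *Suppose that at every radius there is an admissible pair $(\Xi^*,\beta^*)$ with $\Xi^*\ge\Xi$, where $\Xi$ is given by (3.7). Then all modes with $n\ge1$ and $k>0$ are stable.*

*Proof.* The pair $(0,1)$ is admissible by (3.8) and (3.9). Both forms are affine in $(\Xi,\beta)$, so the admissible set is convex. Hence $(\Xi,\beta)$ is admissible for some $\beta$, and $Q_{n,k}\ge0$. Equality forces $\dot f=y=v=0$, and therefore $\mathbf u=\mathbf 0$. ∎

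## 4 Results and discussion

### 4.1 Bifurcation of a constrained cylinder

**Theorem 2 (range of instability).** *For the constrained cylinder and every $\alpha>0$:*

*(a) All modes are stable if $a/A\le\mathrm e$. All modes with $n\ge1$ are stable if $a/A\le7/2$.*

*(b) All modes are stable if $J_B\le A/(4B)$.*

*(c) There is an absolute constant $C$ such that an axisymmetric mode is unstable whenever $a/A\ge C$ and $J_B\ge CA/B$.*

*Proof of (a).* Theorem 1 covers $k=0$, so let $k>0$ and $P>0$.

For $n\ge1$, the bound $r-R\le a-A$ gives

$$
\Xi\le(a-A)\,t/R\le(a/A-1)/\mathrm e<0.92.
$$

The pair $(0.92,\,3/4)$ is admissible. Indeed, (3.8) holds because $(1-0.92^2)\cdot\frac74>\frac14$. The right side of (3.9) is positive definite because $(3/4)^2+0.92^2/2<1$. The Lemma now applies.

For $n=0$, take $R\Xi=\int_0^tr\,dt$, which removes the last term of (3.6). By (2.1),

$$
R\gamma=-A\ell_A+\int_0^tr\dot q\,dt.
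$$

Since $0\le r\dot q\le a$, we obtain $-1<\gamma<at/R\le1$. By (3.5),

$$
Q_{0,k}\ge\int\big\{\dot f^2+v^2+2\gamma\dot fv+(kRf)^2+\dot w^2+2\gamma kRf\dot w+k^2R^2g^2\big\},
$$

which is positive definite. ∎

Parts (b) and (c) are proved in Appendix B.

Since $a<B$, **a constrained cylinder with $B/A\le\mathrm e$ is stable at every pressure.** A cylinder with $B/A\ge2C$ is unstable at $a=B/2$, by (2.5) and (c). It is stable again once

$$
P\ge\log\frac BA+\frac{4B}A\Big[1+\frac2\alpha\log\frac{4B}A\Big].
$$

This follows from (b) and the bounds $|h'(J_B)|-1\le P\le|h'(J_B)|+\log(B/A)$, which come from (2.3). Part (c) shows that this pressure is sharp up to an absolute factor for large $B/A$.

We now come to the main result.

**Theorem 3 (axisymmetric modes come first).** *Let the cylinder be constrained, with any $\alpha$ and $B/A$. Let $k>0$, and suppose that $n\ge2$, or that $n=1$ and $kA\ge2$. If the mode $(n,k)$ is not stable at some pressure, then the axisymmetric mode with wavenumber*

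$$
\tilde k=\sqrt{k^2+n^2/a^2}
$$

*is unstable at that pressure. In particular, $P_{\rm ax}<P_{n,k}$ whenever $P_{n,k}$ is finite.*

*Proof.* By Theorem 2(a), $\eta:=A^2/a^2<4/49$. Take $(f,g,w)\ne0$ with $Q_{n,k}\le0$, and put $T=\tau/r$. The axisymmetric field $(f,0,T/\tilde k)$ has the same $\tau$ and the same $d$. Set

$$
c=\frac{k^2}{\tilde k^2},\qquad\epsilon=1-c=\frac{n^2}{n^2+k^2a^2},
$$

$$
\mathcal R=Q_{n,k}[f,g,w]-c\,Q_{0,\tilde k}[f,0,T/\tilde k].
$$

It suffices to prove that $\mathcal R>0$.

*Removal of derivatives.* We have $\dot T=n(\dot g-sg)/r+k\dot w$. The Cauchy–Schwarz inequality and $r\ge a$ give $(\dot g-sg)^2+\dot w^2\ge\dot T^2/\tilde k^2$. Using (3.2) and (3.5), and discarding $\epsilon Md^2$, we find

$$
\begin{aligned}
\mathcal R\ge\int\Big\{&\epsilon\big[\dot f^2+\dot T^2/\tilde k^2+(1-\dot q)f^2-2\dot qf\tau\big]+n^2f^2+4nfg\\
&+(n^2+k^2R^2)(g^2+w^2)-cR^2T^2\Big\}+2\epsilon A\ell_A(fT)_A.
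\end{aligned}
$$

Because $(fT)_A=-\int(\dot fT+f\dot T)$,

$$
2A\ell_A(fT)_A\ge-\int\big\{\dot f^2+\dot T^2/\tilde k^2+A^2\ell_A^2(T^2+\tilde k^2f^2)\big\}.
$$

The derivative terms now cancel. Write $\Lambda=\lambda^{-2}\in[\eta,1]$. By (2.5), $A^2\ell_A^2\le\eta R^2$ and $\epsilon\tilde k^2A^2\ell_A^2=n^2s_A^2\le n^2\eta\Lambda$. Hence

$$
\begin{aligned}
\mathcal R\ge\int\Big\{&\big[n^2(1-\eta\Lambda)+\epsilon(1-\dot q)\big]f^2+(n^2+k^2R^2)(g^2+w^2)\\
&+4nfg-2\epsilon\dot qf\tau-(c+\epsilon\eta)\Lambda\tau^2\Big\}.
\end{aligned}
$$

*The algebraic form.* Let $K^2=n^2+k^2r^2$ and $x=n^2/K^2\in(0,1)$. Then $\epsilon\ge x$, while (2.4) gives $\epsilon\dot q=\vartheta x$ for some $\vartheta\in[0,1]$. Consequently

$$
\epsilon(1-\dot q)\ge x(1-\vartheta),\qquad c+\epsilon\eta\le(k^2r^2+\eta n^2)/K^2.
$$

In the rotated variables $g_1=\tau/K$ and $g_2=(krg-nw)/K$, the integrand is at least

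$$
\begin{aligned}&\big[n^2(1-\eta\Lambda)+x(1-\vartheta)\big]f^2+n^2(1-\eta\Lambda)g_1^2+(n^2+k^2R^2)g_2^2\\&\qquad+2n(2-\vartheta)\sqrt x\,fg_1+4n\sqrt{1-x}\,fg_2.\end{aligned}
$$

Minimise over $g_1$ and $g_2$. The resulting coefficient of $f^2$ is smallest at $\vartheta=0$, so the form is positive definite provided

$$
n^2(1-\eta\Lambda)+x>\frac{4x}{1-\eta\Lambda}+\frac{4n^2(1-x)}{n^2+k^2R^2}. \tag{4.1}
$$

Let $n\ge2$. Since $k^2R^2=\Lambda n^2(1-x)/x$, the right side is convex in $\Lambda$ at fixed $x$. It is enough to check $\Lambda=0$ and $\Lambda=1$. At $\Lambda=0$, (4.1) reads $n^2+x>4$, which holds. At $\Lambda=1$ it follows from $\eta<1/9$ and

$$
\tfrac{15}2x-4x^2\le\tfrac{225}{64}<\tfrac{32}9.
$$

Finally let $n=1$ and $kA\ge2$. Then $k^2R^2\ge4$ and $x\le1/50$. The left side of (4.1) exceeds $0.91$ and the right side is below $0.89$. ∎

Only long flexural waves, with $n=1$ and $kA<2$, escape Theorem 3. They can be excluded in the regime most relevant to gels and elastomers.

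**Theorem 4 (the first of all modes).** *There are $\alpha_0>0$ and $\rho_0$ such that the following holds for the constrained cylinder whenever $\alpha<\alpha_0$ and $B/A>\rho_0$. Every mode with $n\ge1$ is stable for $a/A\le\sqrt{24}$, and an axisymmetric mode is unstable at $a/A=\sqrt{24}$.*

The proof is in Appendix C. The first bifurcation is therefore axisymmetric and occurs at a dilation below $\sqrt{24}\approx4.899$. This bound is within 2% of the value computed by Cheewaruangroj et al. (2019) for the infinite incompressible solid. The theorem supports their restriction to axisymmetric modes.

### 4.2 Bifurcation of a cylinder with a free outer surface

**Theorem 5.** *For the free cylinder and all $\alpha$ and $B/A$:*

*(a) $0<P_{\rm ax}<\log(B/A)$, and an axisymmetric mode is unstable at $a=4B$.*

*(b) At every $P>0$ on the principal solution, the mode $(1,k)$ is unstable if*

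$$
0<k^2<\frac\alpha{\alpha+2}\,\frac{Pa^2}{\int(1+M)R^2r^2}.
$$

*Proof.* (a) Put $n=0$ in (3.3). The terms containing $g$ are positive definite, and $\dot w^2+k^2R^2f^2-2\ell kRf\dot w\ge0$. The remaining terms form a quadratic form in $(\dot f,f,v)$ whose coefficients do not depend on $k$. At $P=0$ it equals $2(\dot f^2+f^2+v^2)+(M-1)d^2$. It stays positive definite for small $P$, so $P_{\rm ax}>0$.

As $J_B\to\mathrm e^{\alpha/2}$ we have $a\to\infty$, so the state $a=4B$ is reached. Write $L=\log(B/A)$. In that state $4B\le r\le5B$, $sr\le B$ and $s\le1/4$. By (2.3), $\frac{15}{16}L\le P<L$.

Take $T=1$ and $G=G_0-r^2/2$ in (3.4), with $G_0=32B^2$. Since $\langle1\rangle=P$ and $\langle r^2\rangle=\int r^2(1+s^2)$,

$$
\begin{aligned}\lim_{k\to0}Q_{0,k}&=4G_0^2\int\frac{s^2}{r^2}-2G_0P+\int(R^2+r^2+s^2r^2)\\&\le(16-60+27)B^2L<0.\end{aligned}
$$

(b) Substituting $(f,g,w)=(1,-1,kr)$ in (3.3) gives

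$$
Q_{1,k}=-k^2I+k^4\int(1+M)R^2r^2,\qquad I=\int(\lambda^2+\ell^2-2)R^2.
$$

By (2.1), $[r^2(s+q)]^{\cdot}=R^2(\lambda^2+\ell^2+2Jq)$. Integration yields

$$
Pa^2=I+\frac4\alpha\int R^2\log J.
$$

Since $2\log J\le\lambda^2+\ell^2-2$, it follows that $Pa^2\le(1+2/\alpha)I$. ∎

The mechanism in (b) is the classical Euler buckling of a pressurised tube of fixed length (Haringx, 1952). Part (b) establishes it at any thickness and strain. For an infinitely long free cylinder, the axial mode is thus not the first three-dimensional instability.

### 4.3 Comparison of the axial and circumferential directions

Theorems 1, 2 and 5 show, for all parameters, that an axial bifurcation can occur and a purely circumferential one cannot. Theorem 3 extends the ordering to mixed modes.

These results disagree with the finite circumferential thresholds of Mehta et al. (2021), and with their axial thresholds for the constrained cylinder with $B/A=2$. In their arXiv version the principal solution is computed with the nominal condition $P_{Rr}=-P$, whereas the incremental condition is that of a fluid pressure. The latter requires $P_{Rr}=-\lambda_AP$, which is the condition used here. This mismatch is a likely cause of the disagreement, although we have not recomputed their curves.

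#### 4.3.1 Stiffening of the axial direction

The axial fibres of Mehta et al., with modulus $k_1$, leave the principal solution unchanged. They add $4(k_1/\mu)\int v^2$ to $Q_{n,k}$. This term is non-negative and vanishes for $k=0$. Hence Theorem 1 and Theorem 2(a,b) remain valid, and reinforcement cannot produce a purely circumferential pattern.

## 5 Conclusion

We have replaced a numerical comparison of two families of modes by theorems on the three-dimensional incremental problem. Circumferential bifurcation never occurs. In a constrained channel, axisymmetric modes precede all modes with $n\ge2$. Instability requires a thick wall and is confined to a bounded range of pressure. In a long free tube, flexure comes first.

One case of the ordering remains open for the constrained cylinder. Outside the regime of Theorem 4, we have not excluded that a mode with $n=1$ and $kA<2$ comes first, necessarily at $a/A>7/2$. The constants $C$, $\alpha_0$ and $\rho_0$ have not been evaluated. All statements concern the second variation for an infinitely long cylinder, and finite-amplitude behaviour is not addressed.

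## Appendix A: Second variation

With $\mathbf N$ the outward reference normal, the second variation is

$$
\int\big\{|\nabla\mathbf u|^2+h''(\delta J)^2+q\,\delta(\operatorname{cof}\mathbf F):\nabla\mathbf u\big\}\,dV+P\int_{R=A}\mathbf u\cdot\delta(\operatorname{cof}\mathbf F)\mathbf N\,dS.
$$

The field $\delta(\operatorname{cof}\mathbf F)$ is divergence free. Integrate the third term by parts and use $q_A+P=-s_A$. At $R=B$ use either $\mathbf u=\mathbf0$ or $q_B=-s_B$. The last two terms then combine into $-\langle\mathcal K\rangle$, where

$$
\mathcal K=\iint\mathbf u\cdot\big(\mathbf u_{,\Theta}\times\mathbf e_z+r\mathbf e_\theta\times\mathbf u_{,Z}\big)\,d\Theta\,dZ.
$$

For a single mode, $R\,\delta J/J=d\cos\Phi$. Averaging over $\Phi$ and removing the common factor gives

$$
\begin{aligned}
Q_{n,k}=\int\big\{&\dot f^2+\dot g^2+\dot w^2+y^2+(g+nf)^2+n^2w^2+k^2R^2(f^2+g^2+w^2)+Md^2\big\}\\
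&-\langle f^2+g^2+2nfg+2krfw\rangle.
\end{aligned}
$$

By (3.1), $\int(\dot f^2+f^2)-\langle f^2\rangle=\int(\dot f-sf)^2$, and likewise for $g$. This proves (3.2). Formula (3.3) follows on completing squares with

$$
\langle f^2+g^2+2nfg\rangle=\int\big\{2s\dot fy+2s\dot g(g+nf)+(1-s^2)(f^2+g^2+2nfg)\big\},
$$

$$
\langle rfw\rangle=\int\big\{R\ell\,(fw)^{\cdot}+rfw\big\}.
$$

## Appendix B: Proof of Theorem 2(b,c)

**Part (b).** Let $k>0$. In (3.6) take $\gamma=-\ell_AA/R$, so that $\Xi+\dot\Xi-\lambda=-\lambda\dot q$. Put $E^2=y^2+v^2+d^2$. For every $n\ge0$, discarding non-negative terms leaves

$$
Q_{n,k}\ge\int\big\{E^2-2s\dot fy+2\gamma\dot fv-f^2-2\lambda|fv|+k^2R^2g^2\big\}.
$$

The quantity $\xi=\dot f/\ell=d-y/\lambda-v$ satisfies $|\xi|\le\sqrt3E$. Both $s$ and $|\gamma|$ are at most $\ell\le1/4$. Therefore

$$
|2s\dot fy|+|2\gamma\dot fv|\le2\sqrt6\,\ell^2E^2\le\tfrac5{16}E^2.
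$$

From $f_B=0$ and $\ell\le J_BR/a$ we get $f^2\le J_B^2B^2\|\xi\|^2/(2a^2)$. Moreover $\int\lambda^2\le B^2/(2A^2)$, and $a\ge\sqrt3B/2$ by (2.5). Hence

$$
\|f\|\le\|\lambda f\|\le\frac{J_BB^2}{2aA}\|\xi\|\le\tfrac14\|E\|.
$$

It follows that $Q_{n,k}\ge\frac18\|E\|^2+k^2\|Rg\|^2$, which is positive definite. ∎

**Part (c).** Set $A=k=1$ and $\Pi=J_Aa$. We first prove instability when $\Pi$ exceeds an absolute constant.

Suppose $\Pi\ge4$ and put $R_*=a/\sqrt\Pi$. Then $R_*\ge2$ and $2R_*\le a<B$. Fix a smooth, non-zero $\varphi\ge0$ supported in $(1,2)$. For $0<\delta\le1$ define

$$
T=\delta\varphi(R)+N\varphi(R/R_*),\qquad G=\int_R^BJRT\,dR,
$$

where $N$ is fixed by $N\int JR^2\varphi(R/R_*)=1$. With absolute implied constants, $N=O(1/a)$ and $0\le G=O(1)$. Also $G\ge1$ for $R\le2$, and $G=0$ for $R\ge2R_*$.

By (2.5), the integrand in (3.4) is at most $\dot T^2+3R^2T^2+9G^2R^2/a^2$. Its integral is $O(\delta^2+1/\Pi)$.

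For $1\le R\le2$ we have $s\le1/4$, and hence $\dot q\ge1/4$ by (2.2). Since $T$ vanishes on both surfaces, $\langle GT\rangle\ge\frac\delta4\int\varphi$. Choosing $\delta$ small and then $\Pi$ large makes $Q_{0,1}<0$.

Finally, (2.6) gives

$$
\frac1\Pi\le\frac2{J_Ba}+\frac{2\log a}a.
$$

The hypotheses imply $J_Ba\ge C/2$. This is immediate if $a\ge B/2$, and otherwise $J_B\ge3/4$ by (2.5). Thus $\Pi$ is as large as required when $C$ is large. ∎

## Appendix C: Proof of Theorem 4

Let $\alpha\to0$ and $B/A\to\infty$ with $a/A\le\sqrt{24}$. By (2.5) and (2.6), $J\to1$ and $M\to\infty$ uniformly. Put $r_0^2=R^2+a^2-A^2$. Since $J_Ar_0^2\le r^2\le r_0^2$, the functions $\lambda$, $\ell$, $s$, $\dot q$ and $\Xi$ converge uniformly to those of the incompressible state $r_0$. In that state $s=\ell^2$ and $\dot q=(1-s)^2$.

**A bound on $\gamma$.** In the limiting state, $\gamma=\Xi-\ell$ increases with $a$. It is therefore enough to consider $A=1$ and $r^2=R^2+23$. The function $\Gamma(R)=R(\gamma-\sqrt3/2)$ has the decreasing derivative

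$$
\Gamma'(R)=\frac{529}{Rr^3}-1-\frac{\sqrt3}2.
$$

Direct integration gives

$$
\Gamma(2)=\sqrt{27}-\sqrt{24}+\sqrt{23}\log\frac{2(\sqrt{23}+\sqrt{24})}{\sqrt{23}+\sqrt{27}}-\frac4{\sqrt{27}}-1-\sqrt3<-0.025.
$$

Also $0<\Gamma'(2)<0.02$ and $\Gamma'(3)<0$. By concavity, $\Gamma<0$ everywhere. As $\gamma\to-1$ at infinity, $\sup\gamma<\sqrt3/2$. The same bound holds for all states close enough to the limit.

**Stability for $n\ge1$.** By the Lemma it remains to show that the pair with $\gamma=\sqrt3/2$ and $\beta=3/5$ is admissible. Condition (3.8) holds with equality. On the plane $\dot f=-\zeta$, with $s=\ell^2$,

$$
\mathcal U=(1+3\ell^4)y^2+\big[(\gamma-\ell)^2+\tfrac14\big]v^2-2\big(\tfrac35+\gamma\ell^2-2\ell^3\big)yv.
$$

For $0\le\ell\le1$, the product of the diagonal coefficients is

$$
(\gamma-\ell+\gamma\ell^2)^2+\big[\tfrac12-\sqrt3\,\ell^2(\gamma-\ell)\big]^2\ge\tfrac13+\tfrac19=\tfrac49.
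$$

On the same interval, $|\frac35+\gamma\ell^2-2\ell^3|\le\frac35+\gamma^3/27<\frac23$. So $\mathcal U$ is uniformly positive definite on this plane. Off the plane it contains a term at least $M(\dot f+\zeta)^2$. By compactness, $\mathcal U$ is positive definite once $M$ is large and $|s-\ell^2|$ is small.

**Instability for $n=0$.** In the limiting state with $a^2/A^2=24$, scale lengths so that $r^2=R^2+1$. Take $G=r^{-4}$, $T=4r^{-6}$ and $k^2=8$ in (3.4). With $u=r^{-2}$ we have $s=1-u$, $\dot q=u^2$ and $dt=-du/[2u(1-u)]$. Writing $U=23/24$,

$$
\begin{aligned}
Q_{0,k}&=\int_0^U\Big[4u^3+26u^4+18u^5-36u^6-\frac{4u^6}{1-u}\Big]du+\frac{U^5}3\\
&=U^4+\frac{83}{15}U^5+3U^6-\frac{36}7U^7-4\Big[\log24-\sum_{j=1}^6\frac{U^j}j\Big]\\
&<3.823-3.861<0.
\end{aligned}
$$

The form stays negative when $T$ is cut off smoothly at a sufficiently large fixed radius and $G$ is redefined as $\int_R^\infty RT\,dR$. For the actual cylinder, use this $T$ and $G=\int_R^BJRT\,dR$. All coefficients in (3.4) converge uniformly on the fixed support. Hence $Q_{0,k}<0$ for small $\alpha$ and large $B/A$. ∎
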